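\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the critical exponent of $\ell_p^n$ and the normed finiteness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical exponent of a finite dimensional normed space is the least $q$ such that every operator $T$ with $\|T\|=\|T^q\|=1$ has spectral radius one. The question whether it is finite for $\ell_p^n$ goes back to Pt\'ak in the 1960s, and the known methods reach only rational $p$. We prove that it is finite for every $p$, over both scalar fields, and that it is at most $2^{Cn^{17}}$ with $C$ independent of $p$. We also prove a version for products of several contractions on any subspace of the Schatten class $S_p^n$, again uniformly in $p$. In particular, the normed finiteness conjecture of Lagarias and Wang holds for all $\ell_p$ norms and all Schatten norms. The proofs combine Birkhoff--James orthogonality with an infinite descent on norm attainment sets, tools which also appear in work of Ray.
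\end{abstract}

\maketitle

\section{Introduction and main results}
This article asks for how many steps the powers of a contraction on $\ell_p^n$ can keep norm one, if they eventually tend to zero. Let $X$ be a finite dimensional normed space, real or complex, and write $\rho(T)$ for the spectral radius of an operator $T$ on $X$. The \emph{critical exponent} $\kappa(X)$ is the least integer $q\geq1$ for which
\[\|T\|=\|T^q\|=1\quad\Longrightarrow\quad\rho(T)=1.\]
If there is no such integer, we put $\kappa(X)=\infty$. This can happen already in dimension two.

We have two reasons for studying this quantity. The first is a problem of Pt\'ak. Ma\v r\'ik and Pt\'ak \cite{MP60} proved that $\kappa(\ell_\infty^n)=n^2-n+1$, and Pt\'ak \cite{PT62} proved that $\kappa(\ell_2^n)=n$. This led to the question whether $\kappa(\ell_p^n)$ is finite for the other values of $p$ (see \cite{PT67}, \cite{PT68}). Perles \cite{PE67} obtained bounds for special values of $p$. By the work of Kir\v zner and Taba\v cnikov \cite{KT71}, the critical exponent is finite when the unit sphere lies in an algebraic hypersurface which misses the origin. This covers every rational $p$, with a bound depending on $p$. An account of the theory is given in \cite{BL88}. For irrational $p$ the unit sphere of $\ell_p^n$ lies in no analytic hypersurface near the coordinate axes, and to our knowledge the problem has remained open.

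The second reason comes from products of several operators. For a word $w=i_1\dots i_k$ in the letters $1,\dots,m$, write $T_w:=T_{i_k}\cdots T_{i_1}$. The joint spectral radius of $T_1,\dots,T_m$ is $\lim_k\max_{|w|=k}\|T_w\|^{1/k}$. The \emph{normed finiteness conjecture} of Lagarias and Wang \cite{LW95} for a given norm asserts that if finitely many contractions have joint spectral radius one, then one of their products has spectral radius one. Gurvits \cite{GU95} proved it for polytope norms. Lagarias and Wang proved it for piecewise analytic norms, which include the $\ell_p$ norms with rational $p$. It fails for some norms, by a theorem of Bousch and Mairesse \cite{BM02}. Here too the irrational values of $p$ were not covered.

Our first theorem answers Pt\'ak's question, with a bound in which $p$ does not appear.
\begin{thm}\label{main1}
There is an absolute constant $C$ such that $\kappa(\ell_p^n)\leq2^{Cn^{17}}$ for all $n\geq1$ and $1\leq p\leq\infty$, over the real and over the complex numbers.
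\end{thm}
The second theorem allows several operators and noncommutative norms. It applies to $\ell_p^n$, viewed as the diagonal of $S_p^n$.
\begin{thm}\label{main2}
For all $n,m\geq1$ there is an integer $q=q(n,m)$ with the following property. Let $1\leq p\leq\infty$, let $X$ be a real or complex subspace of $S_p^n$, and let $T_1,\dots,T_m$ be contractions on $X$. If $\|T_{i_q}\cdots T_{i_1}\|=1$, then $\rho(T_{i_l}\cdots T_{i_k})=1$ for some $1\leq k\leq l\leq q$.
\end{thm}
Taking $m=1$, we see that all subspaces of $S_p^n$ have critical exponent at most $q(n,1)$. We also obtain the following.
\begin{thm}\label{main3}
The normed finiteness conjecture holds for every subspace of $S_p^n$, $1\leq p\leq\infty$. For $m$ contractions, the product can be chosen of length at most $q(n,m)$.
\end{thm}
As far as we know, the independence of $p$ in these theorems is new even if only rational $p$ are considered.

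Our method shares the theme of norm attainment and descent with Ray's proof \cite{RA20} that complex $\ell_p^2$ has no isometric copy among the compact operators when $p=1$ or $2<p<\infty$. There, Birkhoff--James orthogonality or norm parallelism gives linear information at a vector where an operator attains its norm. That vector is removed, the norm identity is shown to persist across an exceptional set, and an infinite descent on the dimension of the norm attainment set ends the proof. On $\ell_p^n$ the norm attainment sets are not spheres of subspaces, and we descend on o-minimal dimension instead. The exceptional set now consists of the points where a singular value vanishes. Our main observation is that the norm identity persists across it \emph{up to a change of signs}, for every real $p$ and even when $p$ varies (Lemma \ref{cross}). For the explicit bound we use Birkhoff--James orthogonality to attach a second linear recurrence to a norm attaining orbit.

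Some ideas are borrowed. The chain condition in Lemma \ref{descent} is modelled on Kurdyka's theorem \cite{KU88} on semialgebraic arc-symmetric sets. The passage from a chain condition to a periodic product follows the scheme of \cite{LW95}. Analytic perturbation of singular values was used for isometric questions on $S_p^n$ in \cite{CHPPR22}.

Section \ref{sec1} fixes the notation and states the results that we quote. Section \ref{sec2} contains the lemmas, and the theorems are proved in Section \ref{sec3}.

\section{Preliminaries}\label{sec1}
\subsection{Norm attainment and Birkhoff--James orthogonality}
For a contraction $T$ on $X$ we put
\[\mathbb M_T:=\{x\in X:\|x\|=\|Tx\|=1\}.\]
Since $X$ is finite dimensional, $\mathbb M_T$ is nonempty if and only if $\|T\|=1$. We write $x\perp_{BJ}y$ if $\|x+zy\|\geq\|x\|$ for all scalars $z$. For a nonzero functional $f$, one has $x\perp_{BJ}y$ for all $y\in\ker f$ if and only if $|f(x)|=\|f\|\|x\|$ (see \cite{JA47}).

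Let $\sigma_1(x),\dots,\sigma_n(x)$ be the singular values of a complex matrix $x\in M_n$. The space $S_p^n$ is $M_n$ with the norm $\|x\|_p:=\|(\sigma_i(x))_i\|_{\ell_p^n}$. We need Rellich's theorem.
\begin{thm}\cite[Chapter II, \S6]{KA76}\label{rellich}
If a Hermitian matrix depends real analytically on a parameter in an open interval $I$, then its eigenvalues, with multiplicities, can be listed as real analytic functions on $I$.
\end{thm}

\subsection{Definable and arc-symmetric sets}
\emph{Definable} means definable, with parameters, in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. Semialgebraic sets and the function $(t,s)\mapsto t^s$ on $[0,\infty)\times(0,\infty)$ are definable. Definable sets are stable under Boolean operations, and under images and preimages by definable maps.
\begin{thm}\cite{DM94}, \cite{DR98}\label{omin}
\begin{enumerate}
\item[(i)] Every definable set is a finite union of cells, each of which is the image of some $\mathbb R^d$ under a definable real analytic embedding. The largest such $d$ is the dimension of the set.
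\item[(ii)] Definable bijections preserve dimension. A definable subset of $\mathbb R^d$ with empty interior has dimension less than $d$.
\item[(iii)] Two points in the same connected component of a definable set are joined in that set by a continuous path which is $C^1$ outside a finite set.
\end{enumerate}
\end{thm}
The next result is a special case of Khovanskii's bound.
\begin{thm}\cite{KH91}, \cite[Section 3]{GV04}\label{khov}
There is an absolute constant $C_0$ with the following property. Let $\phi_1,\dots,\phi_d$ be real linear forms on $\mathbb R^d$. The common zero set of finitely many real polynomials of degree at most $d$ in $x_1,\dots,x_d,e^{\phi_1(x)},\dots,e^{\phi_d(x)}$ has at most $2^{C_0d^2}$ connected components.
\end{thm}
\begin{defn}
Let $\Omega$ be an open subset of a Euclidean space. A set $Z\subseteq\Omega$ is \emph{arc-symmetric} if, for every real analytic map $\gamma:I\to\Omega$ on an open interval, the set $\gamma^{-1}(Z)$ either has empty interior or equals $I$.
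\end{defn}
Finite intersections of arc-symmetric sets are arc-symmetric, and so are their preimages under real analytic maps.

\subsection{Exponential polynomials}
A sequence $a:\mathbb Z\to\mathbb C$ has \emph{type $(r,d)$} if
\[a(k)=\sum_{j=1}^rP_j(k)\lambda_j^k,\]
where the $\lambda_j$ are nonzero complex numbers, not necessarily distinct, and the $P_j$ are polynomials of degree less than $d$. We use three standard facts.
\begin{enumerate}
\item[(E1)] There are constants $c_l$ such that $a(k)=\sum_{l=1}^{rd}c_la(k+l)$ for all $k$.
\item[(E2)] If $a$ vanishes at $rd$ consecutive integers, then $\sum_{j:\lambda_j=\lambda}P_j=0$ for every $\lambda$. In particular, $a=0$.
\item[(E3)] A nonzero entire function $\sum_{j=1}^rP_j(z)e^{\theta_jz}$ with $\deg P_j<d$ has no zero of multiplicity $rd$ or more. Indeed, it solves a linear differential equation of order $rd$ with constant coefficients.
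\end{enumerate}

\section{A few lemmas}\label{sec2}
The identity $|t|+|1-t|=1$ holds on $[0,1]$, and it continues to $t<0$ as $-|t|+|1-t|=1$. The first lemma says that all sums of real powers behave in this way.
\begin{lem}\label{cross}
Let $g_1,\dots,g_n\geq0$ and $s_1,\dots,s_n>0$ be real analytic functions on an open interval $I$. Let $J$ be the set of $t\in I$ such that
\begin{equation}\label{signed}
\sum_{i=1}^n\varepsilon_i\,g_i(t)^{s_i(t)}=1
\end{equation}
for some $\varepsilon\in\{-1,1\}^n$. If $J$ has nonempty interior, then $J=I$.
\end{lem}
\begin{proof}
We may discard the $g_i$ which vanish identically. The zeros of the others form a set $S$ with no accumulation point in $I$. Call a component of $I\setminus S$ \emph{good} if \eqref{signed} holds on all of it with a single choice of signs. On a component, the left side of \eqref{signed} is analytic for each of the finitely many choices of signs. Hence the hypothesis provides a good component. Since $J$ is closed in $I$, it suffices to show that a component adjacent to a good one is good.

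After a translation and a reflection, the common endpoint is $0$ and the good component lies to its right, with signs $\varepsilon_i$. Put $g_0=s_0=1$ and $\varepsilon_0=-1$. Near $0$ write $g_i(t)=|t|^{d_i}h_i(t)$, where $d_i\geq0$ is an even integer and $h_i$ is analytic and positive. Say that $i,j\in\{0,\dots,n\}$ are equivalent if the function $d_is_i-d_js_j$ is a constant integer. For an equivalence class $c$, let $\gamma_c$ be the smallest of the functions $d_is_i$, $i\in c$. For $i\in c$ we then have $d_is_i=\gamma_c+k_i$ with an integer $k_i\geq0$, and $k_0=0$. The functions
\[F_c(t):=\sum_{i\in c}\varepsilon_i\,t^{k_i}h_i(t)^{s_i(t)}\]
and $\gamma_c$ extend holomorphically to a disc around $0$. For small $t>0$, equation \eqref{signed} reads $\sum_ct^{\gamma_c(t)}F_c(t)=0$. Continuing this identity $j$ times around the origin, we get
\[\sum_c\big(e^{2\pi\mathrm i\gamma_c(t)}\big)^j\,t^{\gamma_c(t)}F_c(t)=0,\qquad j=0,1,2,\dots\]
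By the definition of the classes, the analytic functions $e^{2\pi\mathrm i\gamma_c}$ are pairwise distinct. So their values are pairwise distinct for all small $t>0$. The Vandermonde determinant now shows that every $F_c$ vanishes identically.

For small $t<0$ it follows that
\[\sum_{i=0}^n(-1)^{k_i}\varepsilon_i\,g_i(t)^{s_i(t)}=\sum_c|t|^{\gamma_c(t)}F_c(t)=0.\]
As $k_0=0$, this is \eqref{signed} with the signs $(-1)^{k_i}\varepsilon_i$. By analyticity it holds on the whole component to the left of $0$.
\end{proof}

We enlarge the unit spheres of the Schatten classes as follows. Put
\begin{align*}
\Sigma_p&:=\Big\{x\in M_n:\sum_{i=1}^n\varepsilon_i\sigma_i(x)^p=1\text{ for some }\varepsilon\in\{-1,1\}^n\Big\},\qquad 0<p<\infty,\\
\Sigma_\infty&:=\{x\in M_n:\det(I_n-x^*x)=0\}.
\end{align*}
\begin{lem}\label{sphere}
\begin{enumerate}
\item[(i)] For $1\leq p\leq\infty$, the set $\Sigma_p$ contains the unit sphere of $S_p^n$, and $\|x\|_p\geq1$ for all $x\in\Sigma_p$.
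\item[(ii)] The sets $\{(p,x):0<p<\infty,\ x\in\Sigma_p\}$ and $(0,\infty)\times\Sigma_\infty$ are definable and arc-symmetric in $(0,\infty)\times M_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is immediate. Both sets in (ii) are definable, because singular values are semialgebraic functions. The second is the zero set of an analytic function, so it is arc-symmetric. For the first, let $t\mapsto(p(t),x(t))$ be real analytic. By Theorem \ref{rellich}, the eigenvalues of $x(t)^*x(t)$ are real analytic functions $g_i\geq0$. Apply Lemma \ref{cross} with $s_i=p/2$.
\end{proof}

The next lemma is the descent.
\begin{lem}\label{descent}
Every decreasing sequence $Z_1\supseteq Z_2\supseteq\cdots$ of definable arc-symmetric subsets of $\Omega$ is eventually constant.
\end{lem}
\begin{proof}
We show, by induction on $\dim Y$, that $Y\cap Z_k$ is eventually constant for every definable $Y\subseteq\Omega$. The lemma is the case $Y=Z_1$. The claim is clear for finite $Y$. By Theorem \ref{omin}(i), we may assume that $Y=\phi(\mathbb R^d)$, where $\phi$ is a definable analytic embedding and $d\geq1$.

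Suppose that $\phi^{-1}(Z_k)$ has an interior point. By arc-symmetry it contains every line through that point, so $Y\subseteq Z_k$. If this happens for all $k$, we are done. Otherwise $\phi^{-1}(Z_{k_0})$ has empty interior for some $k_0$. Then $Y':=Y\cap Z_{k_0}$ has dimension less than $d$, and $Y\cap Z_k=Y'\cap Z_k$ for $k\geq k_0$. The induction hypothesis applies to $Y'$.
\end{proof}

The last two lemmas are needed only for the explicit bound.
\begin{lem}\label{dual}
Let $1\leq p<\infty$, $N:=n^2$ and $q\geq2n$. Let $T$ be a contraction on $\ell_p^n$, let $x\in\mathbb M_{T^q}$, and put $x_k:=T^kx$. For each $1\leq i\leq n$ there are sequences $a_i,b_i$ of type $(N,N)$ such that
\[a_i(k)=|x_{n+k}(i)|^2\quad(k\geq0),\qquad b_i(k)=|x_{n+k}(i)|^p\quad(0\leq k\leq q-2n).\]
\end{lem}
\begin{proof}
Clearly $\|x_k\|=1$ for $0\leq k\leq q$. Choose a functional $f_q$ of norm one with $f_q(x_q)=1$, and put $f_k:=f_q\circ T^{q-k}$. Then $\|f_k\|\leq1$ and $f_k(x_k)=1$. In other words, a hyperplane which is Birkhoff--James orthogonal to $x_q$ pulls back to such a hyperplane at every earlier point of the orbit. Write $f_k(y)=\sum_if_k(i)y(i)$. The case of equality in H\"older's inequality gives
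\[x_k(i)f_k(i)=|x_k(i)|^p,\qquad0\leq k\leq q.\]
By the Jordan form of $T$, the sequence $k\mapsto x_k(i)$ agrees with one of type $(n,n)$ for $k\geq n$. So does $k\mapsto f_k(i)$ for $k\leq q-n$. A product of two sequences of type $(n,n)$ has type $(n^2,2n-1)$, and $2n-1\leq N$. Apply this to $x_k(i)\overline{x_k(i)}$ and $x_k(i)f_k(i)$, and shift the index by $n$.
\end{proof}

Fix $N\geq2$ and put $L:=2N^3$. Call $s>0$ \emph{exceptional} if $s=u/v$ with integers $1\leq u,v<N^2$. Let $\mathcal P_s$ be the set of pairs $(a,b)$ of sequences of type $(N,N)$ such that $a(k)\geq0$ and $b(k)=a(k)^s$ for $0\leq k<L$.
\begin{lem}\label{classes}
There is an absolute constant $C_1$ with the following property. If $s>0$ is not exceptional, then $\mathcal P_s$ can be partitioned into at most $2^{C_1N^8}$ classes, each with an integer modulus $1\leq M\leq4^N$, so that any $(a_0,b_0)$ and $(a_1,b_1)$ in the same class satisfy one of the following.
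\begin{enumerate}
\item[(i)] $a_0(0)=a_1(0)=0$.
\item[(ii)] $a_0(0)>0$, and there are $\alpha,\beta\in\mathbb C$ such that $a_1(Mh)=e^{\alpha+\beta h}a_0(Mh)$ for all $h\in\mathbb Z$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Step 1: the classes.} For each pair in $\mathcal P_s$ fix representations
\[a(k)=\sum_{j=1}^NP_j(k)\lambda_j^k,\qquad b(k)=\sum_{l=1}^NQ_l(k)\mu_l^k.\]
Its \emph{pattern} consists of the sets
\[D:=\{0\leq k<L:a(k)>0\},\qquad E:=\{(j,l,j',l'):\lambda_j\mu_l=\lambda_{j'}\mu_{l'}\}.\]
There are at most $2^{L+N^4}$ patterns. Fix one. Take as unknowns the $\lambda_j,\mu_l$, the coefficients of the $P_j,Q_l$, real numbers $\tau_k$ for $k\in D$, and a complex number $\zeta$. Let $Y$ be the solution set of
\begin{gather*}
a(k)=e^{\tau_k},\quad b(k)=e^{s\tau_k}\quad(k\in D),\qquad a(k)=b(k)=0\quad(0\leq k<L,\ k\notin D),\\
\lambda_j\mu_l=\lambda_{j'}\mu_{l'}\quad\text{for }(j,l,j',l')\in E,\\
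\zeta\prod_{j=1}^N\lambda_j\mu_j\prod_{(j,l,j',l')\notin E}(\lambda_j\mu_l-\lambda_{j'}\mu_{l'})=1.
\end{gather*}
Each representation with this pattern determines a point of $Y$. After separating real and imaginary parts, the number of variables, the number of exponentials and the degrees are all at most $10N^4$. By Theorem \ref{khov}, $Y$ has at most $2^{100C_0N^8}$ connected components, whatever the value of $s$. Two pairs are put in the same class if they have the same pattern and lie in the same component.

Let $H$ be the integer matrix of the linear system
\[\theta_j+\eta_l-\theta_{j'}-\eta_{l'}=0,\qquad(j,l,j',l')\in E,\]
in the $2N$ unknowns $(\theta,\eta)$. Let $M$ be the absolute value of a nonzero minor of $H$ of maximal size, with $M=1$ if $H=0$. The rows of $H$ have Euclidean length at most $2$, so $M\leq4^N$ by Hadamard's inequality.

\textbf{Step 2: passing to entire functions.} Take two pairs in the same class. If $0\notin D$, then (i) holds, so assume that $0\in D$. Join the two points of $Y$ by a path as in Theorem \ref{omin}(iii). This gives pairs $(a_t,b_t)$, $0\leq t\leq1$. A dot will denote the derivative in $t$, which exists outside a finite set.

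Choose a continuous vector $\xi(t)\in\mathbb C^{2N}$ of logarithms of the $\lambda_j$ and $\mu_l$. Then $H\xi(t)/2\pi\mathrm i$ is an integer vector, and so it does not depend on $t$. By Cramer's rule it equals $H\nu$ for some $\nu$ with $M\nu\in\mathbb Z^{2N}$. Put $(\theta,\eta):=M(\xi-2\pi\mathrm i\nu)$. Then
\[e^{\theta_j}=\lambda_j^M,\qquad e^{\eta_l}=\mu_l^M,\qquad\theta_j+\eta_l=\theta_{j'}+\eta_{l'}\ \text{ for }(j,l,j',l')\in E.\]
The entire functions
\[A_t(z):=\sum_jP_j(Mz)e^{\theta_jz},\qquad B_t(z):=\sum_lQ_l(Mz)e^{\eta_lz}\]
satisfy $A_t(h)=a_t(Mh)$ and $B_t(h)=b_t(Mh)$ for $h\in\mathbb Z$.

The equations of $Y$ give $s\,b_t(k)\dot a_t(k)-a_t(k)\dot b_t(k)=0$ for $0\leq k<L$. The left side equals $\sum_{j,l}G_{jl}(k)(\lambda_j\mu_l)^k$, where
\[G_{jl}(k):=sQ_l(k)\Big(\dot P_j(k)+kP_j(k)\frac{\dot\lambda_j}{\lambda_j}\Big)-P_j(k)\Big(\dot Q_l(k)+kQ_l(k)\frac{\dot\mu_l}{\mu_l}\Big).\]
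This sequence has type $(N^2,2N)$, and $L=N^2\cdot2N$. By (E2), the polynomials $G_{jl}$ add up to zero over each set of indices on which $\lambda_j\mu_l$ takes a given value. On such a set $\theta_j+\eta_l$ also takes a single value. Since $\dot\theta_j=M\dot\lambda_j/\lambda_j$ and $\dot\eta_l=M\dot\mu_l/\mu_l$, we obtain
\begin{equation}\label{entire}
sB_t(z)\dot A_t(z)-A_t(z)\dot B_t(z)=\sum_{j,l}G_{jl}(Mz)e^{(\theta_j+\eta_l)z}=0,\qquad z\in\mathbb C.
\end{equation}

\textbf{Step 3: comparing zeros.} As $0\in D$, there is a disc around $0$ on which no $A_t$ or $B_t$ vanishes. For $z$ in this disc, \eqref{entire} shows that a continuous branch of $\log B_t(z)-s\log A_t(z)$ is independent of $t$. Thus the meromorphic functions $U:=A_1/A_0$ and $V:=B_1/B_0$ satisfy $V'/V=sU'/U$ on the disc, and hence on $\mathbb C$. Comparing residues gives
\[\operatorname{ord}_zV=s\operatorname{ord}_zU,\qquad z\in\mathbb C.\]
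By (E3), both orders are less than $N^2$ in absolute value. Since $s$ is positive and not exceptional, both are zero. So $A_0$ and $A_1$ are entire functions of order at most one with the same zeros. Hadamard's factorization theorem gives $A_1(z)=e^{\alpha+\beta z}A_0(z)$, which implies (ii).
\end{proof}

\section{Proofs of the theorems}\label{sec3}
\begin{proof}[Proof of Theorem \ref{main1}]
Taking adjoints shows that $\kappa(X^*)=\kappa(X)$, so we may assume that $p<\infty$. We may also assume that $n\geq2$. Put $N:=n^2$, $s:=p/2$ and $L:=2N^3$. Let $K\leq2^{C_1N^8}$ be an integer bound for the number of classes in Lemma \ref{classes}, and set
\[R:=N^32^{N^2+N+1}+(4^NK)^n+L,\qquad q:=R+2n.\]
Then $q\leq2^{Cn^{17}}$ for an absolute constant $C$.

Suppose that $\|T\|=\|T^q\|=1$ and $\rho(T)<1$. Choose $x\in\mathbb M_{T^q}$, and let $a_i,b_i$ be as in Lemma \ref{dual}. Then $a_i(k)\to0$ as $k\to+\infty$, and
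\begin{equation}\label{window}
b_i(k)=a_i(k)^s,\qquad\sum_{i=1}^nb_i(k)=1,\qquad0\leq k\leq R.
\end{equation}

\textbf{Case 1:} $s=u/v$ is exceptional.

The sequences $b_i^v-a_i^u$ and $\sum_ib_i-1$ have type $(2^{N^2+N+1},N^3)$. By \eqref{window} and (E2), they vanish identically. The first ones show that $b_i(k)\to0$ for each $i$, and the last shows that $\sum_ib_i(k)=1$ for all $k$. This is impossible.

\textbf{Case 2:} $s$ is not exceptional.

Removing the first $k$ terms of the orbit gives a new configuration of the same kind: for $0\leq k\leq R-L$, each pair $(a_i(k+\cdot),b_i(k+\cdot))$ lies in $\mathcal P_s$. Label $k$ by recording, for each $i$, the class of this pair and the residue of $k$ modulo the modulus of that class. There are at most $(4^NK)^n$ labels, so two integers $k_0<k_1$ in this range have the same label. We claim that, for each $i$,
\begin{equation}\label{drop}
a_i(k_0)=a_i(k_1)=0\qquad\text{or}\qquad a_i(k_1)<a_i(k_0).
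\end{equation}
Fix $i$, let $M$ be the corresponding modulus, and write $k_1-k_0=h_0M$. We may assume that alternative (ii) of Lemma \ref{classes} holds. The sequence $c(j):=a_i(k_0+j(k_1-k_0))$ has type $(N,N)$, tends to $0$, and satisfies
\[c(0)>0,\qquad c(j+1)=e^{\alpha+\beta h_0j}c(j).\]
If $\operatorname{Re}\beta<0$, then $c(j+l)/c(j)\to0$ as $j\to\infty$ for every $l\geq1$. This contradicts (E1). Thus $\operatorname{Re}\beta\geq0$, and then $c(j)\to0$ forces $\operatorname{Re}\beta=0$ and $\operatorname{Re}\alpha<0$. Hence $c(1)<c(0)$, which proves \eqref{drop}.

Not all of the $a_i(k_0)$ vanish. So \eqref{drop} gives $\sum_ia_i(k_1)^s<\sum_ia_i(k_0)^s$, contrary to \eqref{window}.
\end{proof}

\begin{rem}
The nilpotent shift shows that $\kappa(\ell_p^n)\geq n$. We do not determine the exact value of $\kappa(\ell_p^n)$, and we have no reason to think that the bound in Theorem \ref{main1} is sharp. It is natural to ask whether $\kappa(\ell_p^n)\leq n^2-n+1$ for all $p$.
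\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}]
Regard $M_n$ as a real vector space, and let $\mathcal L$ be the space of its real linear endomorphisms. Put
\[\Omega:=(0,\infty)\times\mathcal L^m\times M_n.\]
For a word $w$, define the polynomial map $\Phi_w:\Omega\to\Omega$ by $\Phi_w(p,\mathbf T,x):=(p,\mathbf T,T_wx)$, where $\mathbf T=(T_1,\dots,T_m)$. Put
\[Z_\emptyset:=\{(p,\mathbf T,x)\in\Omega:x\in\Sigma_p\},\qquad Z_w:=\bigcap_u\Phi_u^{-1}(Z_\emptyset),\]
where $u$ runs over all prefixes of $w$, including the empty word and $w$ itself. By Lemma \ref{sphere}(ii), each $Z_w$ is definable and arc-symmetric. For all words $v,w$ we have
\begin{equation}\label{cocycle}
Z_{vw}=Z_v\cap\Phi_v^{-1}(Z_w).
\end{equation}
Call a word $y$ \emph{stable} if it has a nonempty prefix $v$ such that $\Phi_v(Z_y)\subseteq Z_y$. This notion depends only on $n$ and $m$. We claim that there is $q$ such that every word of length $q$ has a stable factor, that is, a stable block of consecutive letters.

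Assume the contrary. By K\"onig's lemma, the set of infinite words with no stable factor is nonempty. It is a closed and shift invariant subset of $\{1,\dots,m\}^{\mathbb N}$. By Birkhoff's recurrence theorem (see \cite[Chapter 1]{FU81}), it contains a word $\omega$ in which every prefix occurs again at a later position. Let $\omega_k$ be the prefix of $\omega$ of length $k$. The sets $Z_{\omega_k}$ decrease, so by Lemma \ref{descent} there is $k_0$ such that $Z_{\omega_k}=Z_{\omega_{k_0}}$ for all $k\geq k_0$. Choose a nonempty word $v$ such that $y:=v\omega_{k_0}$ is a prefix of $\omega$. Then $Z_y=Z_{\omega_{k_0}}$, and \eqref{cocycle} gives
\[\Phi_v(Z_y)\subseteq Z_{\omega_{k_0}}=Z_y.\]
So $y$ is a stable factor of $\omega$. This contradiction proves the claim.

Now let $1\leq p<\infty$, and let $X$ and $T_1,\dots,T_m$ be as in the theorem. Extend each $T_i$ in any way to an element of $\mathcal L$. Let $w$ be a word of length $q$ with $\|T_w\|=1$ on $X$, and choose $x\in\mathbb M_{T_w}\subseteq X$. Since the $T_i$ are contractions on $X$, we have $\|T_ux\|_p=1$ for every prefix $u$ of $w$. By Lemma \ref{sphere}(i), $(p,\mathbf T,x)\in Z_w$.

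Write $w=uyu'$ with $y$ stable, and let $v$ be a nonempty prefix of $y$ with $\Phi_v(Z_y)\subseteq Z_y$. Put $x':=T_ux\in X$. By \eqref{cocycle}, $(p,\mathbf T,x')\in Z_y$. Therefore
\[(p,\mathbf T,T_v^jx')\in Z_y\subseteq Z_\emptyset,\qquad j\geq0.\]
By Lemma \ref{sphere}(i) again, $\|T_v^jx'\|_p\geq1=\|x'\|_p$. Thus $\|T_v^j\|=1$ on $X$ for all $j$, and $\rho(T_v)=1$. As $v$ is a nonempty factor of $w$, this is the assertion.

For $p=\infty$, repeat the argument with $Z_\emptyset:=(0,\infty)\times\mathcal L^m\times\Sigma_\infty$, in which the first coordinate plays no role. We take $q(n,m)$ to be the larger of the two integers obtained.
\end{proof}

\begin{rem}
This proof gives no explicit value of $q(n,m)$. The dependence on $m$ cannot be removed. Take pairwise nonproportional unit vectors $x_0,\dots,x_m$ in $\ell_2^2$, and put $T_k:=\langle\cdot,x_{k-1}\rangle x_k$. Then $\|T_m\cdots T_1\|=1$, while $\rho(T_l\cdots T_k)=|\langle x_l,x_{k-1}\rangle|<1$ for all $k\leq l$.
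\end{rem}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $T_1,\dots,T_m$ be contractions with joint spectral radius one, and let $q=q(n,m)$. If all products of length $q$ had norm at most $\delta<1$, the joint spectral radius would be at most $\delta^{1/q}$. So some product of length $q$ has norm one, and Theorem \ref{main2} applies to it.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main2} uses only the two properties in Lemma \ref{sphere}. Since Lemma \ref{cross} allows different exponents, it also applies to the norms on $\mathbb R^n$ or $\mathbb C^n$ with unit ball $\{z:\sum_i|z_i|^{p_i}\leq1\}$, uniformly in $p_1,\dots,p_n\in[1,\infty)$.

Definability of the norm alone is not enough. Let $X$ be $\mathbb R^2$ with unit ball the convex hull of the points $\pm(t,t^2)$, $0\leq t\leq1$. This ball is semialgebraic, and $T:=\operatorname{diag}(\lambda,\lambda^2)$ is a contraction for $0<\lambda<1$. For $1/2\leq t\leq1$, the functional $(x_1,x_2)\mapsto2tx_1-x_2$ attains its maximum over the ball at $(t,t^2)$, so this point has norm one. Hence $\|T^q\|=1$ whenever $\lambda^q\geq1/2$, and $\kappa(X)=\infty$. By Theorem \ref{main2}, $X$ embeds isometrically into no $S_p^n$.
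\end{rem}

\end{document}
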